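\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rt}{\mathcal{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\jump}{\triangle}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\second}{II}
\DeclareMathOperator{\Hess}{Hess}

\title[The Morse index theorem with reflections]{A direct proof of the
Morse index theorem for mechanical systems with reflections}
\author{Claude}
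\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Morse index theorem of Wunsch, Yang and Zou
for mechanical trajectories that reflect at a hypersurface. It covers
fixed endpoints, concatenations and periodic trajectories, and uses
neither a finite-dimensional approximation nor a deformation of the
index form.
\end{abstract}

\maketitle

\section{Introduction}

Morse \cite{Mo} showed that the index of a geodesic with fixed endpoints
is found by counting conjugate points, and that for a closed geodesic
one must add the index of a finite-dimensional form. Wunsch, Yang and
Zou \cite{WYZ} extended both statements to the action
\[
J[\alpha]=\int_0^T\Big(\tfrac12|\dot\alpha|^2-V(\alpha)\Big)\,dt
\]
on paths that may reflect at a hypersurface $Y$ of a Riemannian manifold
$M$. The hypersurface contains $\pa M$, and may also have interior
components, where a path either reflects or passes through. The second
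derivatives of the potential $V$ may jump across $Y$.

\emph{We give a simpler, self-contained proof of the three main theorems
of \cite{WYZ}}: the index theorem with fixed endpoints
(Theorem~\ref{thm:fixed}), the addition formula
(Theorem~\ref{thm:addition}), and the periodic index theorem
(Theorem~\ref{thm:periodic}).

The idea is as follows. In a parallel frame that is reflected together
with the path, variation fields become continuous $\RR^n$-valued
functions $u$, and each reflection adds a point mass to the potential of
a Sturm--Liouville form. Let $X(t)$ be the matrix of Jacobi fields
vanishing at $t=0$. Completing a square shows that the form is
nonnegative on those $u$ with
\begin{equation}\label{eq:range}
u(t)\in\ran X(t)\quad\text{for all }t.
\end{equation}
This imposes one linear condition for each conjugate point, counted with
multiplicity, and so bounds the index from above. The same conditions
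express orthogonality to certain truncated Jacobi fields. These fields
themselves satisfy \eqref{eq:range}, and the opposite bound follows.

The proof in \cite{WYZ} adapts that of Milnor \cite[\S15]{Mi}. It needs
a positivity estimate for fields with closely spaced zeros, a reduction
to broken Jacobi fields on a fine partition, continuity of the reduced
form as the endpoint moves, and a separate discussion of conjugate
points lying on $Y$. All four steps are absent here. The geometric
preparation is also shorter: variations with a given field are produced
by one formula, and one computation (Lemma~\ref{lem:break}) gives both
the second variation and the reflection law for Jacobi fields.

Several ingredients have a history. Completing the square is Jacobi's
transformation of the second variation. For smooth geodesics, combining
it with truncated Jacobi fields is a classical method, which we associate
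with Klingenberg \cite{Kl1,Kl2}; see also \cite{BH,Am,Os} for earlier
related work. We claim no novelty for that method. Our observation is
that it needs only a Wronskian identity and one-sided derivatives, and
that reflections preserve both. Jacobi fields along billiard
trajectories, and the view of a reflection as concentrated curvature,
are also familiar; see \cite{IS,Ko}. Hasegawa \cite{Ha} gave an early
index theorem for geodesics reflected at a boundary point. Other
approaches to index theorems use spectral theory \cite{Uh,PW} or the
Maslov index \cite{Du}, the latter recently for piecewise regular
extremals \cite{AM}; we use neither tool. Our definitions are those of
\cite{WYZ}, and so is the splitting by which we pass from fixed
endpoints to the other two theorems. No result of these papers is
assumed.

\subsection*{Structure of the paper}
Section~\ref{sec:path} describes the paths and their variation fields.
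Sections~\ref{sec:first} and~\ref{sec:second} compute the first and
second variations and introduce the reflected frame. The index theorems
are proved in Section~\ref{sec:index}.

\section{Reflected paths and their variations}\label{sec:path}

Let $(M,g)$ be a smooth Riemannian $n$-manifold, possibly with boundary,
and let $Y\supset\pa M$ be a compact embedded hypersurface. The
potential $V\in C^1(M)$ is smooth off $Y$ and smooth up to $Y$ from each
side. In particular $\nabla V$ is locally Lipschitz. Along $Y$, the
subscripts $\top$ and $\perp$ denote tangential and normal parts, and
$\second(\xi,\eta)=(\nabla_\xi\eta)_\perp$ is the second fundamental
form.

A function of $t\in[0,T]$ is \emph{piecewise smooth} if it is smooth up
to the ends of each interval of a finite partition. We write $f^\pm$ or
$f(t\pm)$ for its one-sided limits, and $\jump f=f^+-f^-$. Covariant
derivatives are denoted by $D_t$ and $D_\ep$.

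\begin{definition}\label{def:path}
A \emph{reflected path} is a continuous, piecewise smooth map
$\alpha:[0,T]\to M$ with a finite set $\Rt\subset(0,T)$ of
\emph{reflection times}. At each of these times $\alpha$ lies on $Y$,
both $\dot\alpha^\pm$ are transverse to $Y$, and $\alpha$ stays locally
on one side of $Y$. At no other time does $\alpha$ meet $\pa M$.

A \emph{variation} of $\alpha$ is a continuous family $\alpha(t,\ep)$ of
reflected paths with $\alpha(t,0)=\alpha(t)$, together with smooth
\emph{break times}
\[
0=T_0<T_1(\ep)<\dots<T_m(\ep)<T_{m+1}=T,
\]
such that $\alpha(t,\ep)$ is smooth on each closed region
$T_i(\ep)\le t\le T_{i+1}(\ep)$. The reflection times are the $T_i(\ep)$
for $i$ in a fixed set of indices. The \emph{field} of the variation is
$\pa_\ep\alpha|_{\ep=0}$.
\end{definition}

We write $\Omega_0$ for the space of reflected paths with given
endpoints, and $\Omega_\per$ for the space of those with
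$\alpha(0)=\alpha(T)$. Let $\rho=\rho_t$ be the orthogonal reflection of
$T_{\alpha(t)}M$ in $T_{\alpha(t)}Y$ if $t\in\Rt$, and the identity
otherwise.

\begin{definition}
A reflected path is \emph{physical} if $D_t\dot\alpha+\nabla V=0$ on its
smooth pieces and $\dot\alpha^+=\rho\dot\alpha^-$ at every $t\in(0,T)$.
It is a \emph{periodic} physical path if also $\alpha(0)=\alpha(T)$ and
$\dot\alpha(0)=\dot\alpha(T)$.
\end{definition}

From now on $\alpha$ is a fixed physical path, transverse to $Y$
whenever it meets $Y$. It therefore meets $Y$ finitely often.

\begin{remark}
Transversality is also assumed when the second variation is computed in
\cite[\S4.1]{WYZ}. Some such condition is needed: if $V=\max(x^1,0)^2$
near a straight segment in $Y=\{x^1=0\}$, then $J$ is not twice
differentiable at that segment. Passages through $Y$ at points near
which $V$ is smooth can be ignored below, and need not be transverse.
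\end{remark}

Call a piecewise smooth field $Z$ along $\alpha$ \emph{admissible} if
$Z^+=\rho Z^-$ at every $t\in(0,T)$. At a reflection time there is then
a unique number $\tau_Z$ such that
\begin{equation}\label{eq:tau}
c_Z:=Z^-+\tau_Z\dot\alpha^-=Z^++\tau_Z\dot\alpha^+
\quad\text{is tangent to }Y.
\end{equation}
Indeed, transversality determines $\tau_Z$ from the first expression,
and applying $\rho$ gives the second. Both $\tau_Z$ and $c_Z$ are linear
in $Z^-$. Let $T_\alpha\Omega_0$ and $T_\alpha\Omega_\per$ be the spaces
of admissible fields with $Z(0)=Z(T)=0$ and with $Z(0)=Z(T)$,
respectively. The next lemma justifies this notation.

\begin{lemma}\label{lem:tangent}
The fields of variations of $\alpha$ in $\Omega_0$ (or $\Omega_\per$)
are exactly the elements of $T_\alpha\Omega_0$ (or
$T_\alpha\Omega_\per$). For any variation with field $Z$, the time and
the point of each reflection have derivatives $\tau_Z$ and $c_Z$ at
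$\ep=0$.
\end{lemma}

\begin{proof}
Given a variation, put $c_i(\ep)=\alpha(T_i(\ep),\ep)$. Then
\begin{equation}\label{eq:cprime}
c_i'=(\pa_\ep\alpha)^\pm+T_i'\,\dot\alpha^\pm .
\end{equation}
At a reflection $c_i'$ is tangent to $Y$, so in all cases
$\rho c_i'(0)=c_i'(0)$. Since $\dot\alpha^+=\rho\dot\alpha^-$, it
follows that $Z^+=\rho Z^-$. Comparing with \eqref{eq:tau} gives the
last assertion.

Conversely, let $Z$ be admissible. Choose a smooth function $\theta$
that vanishes at $0$ and $T$ and equals $\tau_Z$ at each reflection
time. Then $U=Z+\theta\dot\alpha$ is continuous, and is tangent to $Y$
at the reflection times. Near each reflection point take a chart in
which $Y=\{x^1=0\}$. Let $\exp$ be the exponential map of an auxiliary
metric that is Euclidean in these charts. For small $\ep$ define
\[
\alpha(t+\ep\theta(t),\ep)=\exp_{\alpha(t)}(\ep U(t)).
\]
Near $s\in\Rt$, the $x^1$ coordinate of the right side is
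$\alpha^1(t)+\ep U^1(t)$. It vanishes at $s$, and for small $\ep$ its
one-sided derivatives near $s$ have the same signs as those of
$\alpha^1$. So this is a variation, with reflection times
$s+\ep\theta(s)$. Its field is $U-\theta\dot\alpha=Z$, and it has fixed
(or equal) endpoints if $Z$ satisfies the corresponding condition.
\end{proof}

\section{The first variation of the action}\label{sec:first}

\begin{lemma}\label{lem:first}
For any variation, with $e=D_t\dot\alpha+\nabla V$ and $c_i$ as in
\eqref{eq:cprime},
\begin{equation}\label{eq:first}
\frac{dJ}{d\ep}=-\int_0^T\ang{e,\pa_\ep\alpha}\,dt
-\sum_{i=1}^m\jump\Big(\ang{\dot\alpha,c_i'}
-\tfrac12T_i'|\dot\alpha|^2\Big)
+\ang{\dot\alpha,\pa_\ep\alpha}\Big|_0^T,
\end{equation}
where the $i$th jump is taken at $t=T_i(\ep)$.
\end{lemma}

\begin{proof}
Differentiate the action over $[T_i(\ep),T_{i+1}(\ep)]$ and integrate by
parts. This gives $-\int\ang{e,\pa_\ep\alpha}\,dt$ and, at each end
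$T_j$, with the usual sign, the term
\[
\ang{\dot\alpha,\pa_\ep\alpha}+T_j'\big(\tfrac12|\dot\alpha|^2-V\big)
=\ang{\dot\alpha,c_j'}-T_j'\big(\tfrac12|\dot\alpha|^2+V\big).
\]
On summing, the terms containing $V$ cancel.
\end{proof}

At $\ep=0$ we have $e=0$ and $\jump|\dot\alpha|^2=0$, while
$\jump\dot\alpha$ is normal to $Y$ at reflections and zero elsewhere.
Hence $\alpha$ is critical in $\Omega_0$, and also in $\Omega_\per$ if
it is periodic.

\section{The Hessian of the action}\label{sec:second}

\subsection{The second variation}
With the convention
$R(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$, set
\[
KW=R(W,\dot\alpha)\dot\alpha+\nabla_W\nabla V .
\]
The operator $K$ is symmetric and piecewise smooth in $t$. If a
variation has field $W$, then commuting derivatives gives
\begin{equation}\label{eq:De}
D_\ep e|_{\ep=0}=D_t^2W+KW
\end{equation}
for all but finitely many $t$. For admissible $W,Z$ and $t\in\Rt$,
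define
\begin{equation}\label{eq:b}
b_t(W,Z)=-\big\langle\jump\dot\alpha,\ \second(c_W,c_Z)
+\tau_W\tau_Z\nabla V\big\rangle .
\end{equation}
This is a symmetric bilinear form in $W^-$ and $Z^-$. Put $b_t=0$ for
$t\notin\Rt$. The following lemma is the only computation needed at a
reflection.

\begin{lemma}\label{lem:break}
Consider a variation with field $W$, a break time $T_i(\ep)$, and an
admissible field $Z$. Let $\sigma(\ep)$ be a smooth function, and let
$\eta(\ep)$ be a smooth field along $c_i$, tangent to $Y$ if
$T_i(0)\in\Rt$. Suppose that $\eta(0)=Z^\pm+\sigma(0)\dot\alpha^\pm$,
and set
\[
F(\ep)=\jump\Big(\ang{\dot\alpha,\eta}
-\tfrac12\sigma|\dot\alpha|^2\Big)\Big|_{t=T_i(\ep)} .
\]
Then $F'(0)=\jump\ang{D_tW,Z}-b_t(W,Z)$, evaluated at $t=T_i(0)$.
\end{lemma}

\begin{proof}
Let $\tau=T_i'(0)$. Since $D_t\dot\alpha=-\nabla V$, the covariant
derivative of $\dot\alpha^\pm(T_i(\ep),\ep)$ at $\ep=0$ is
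$D_tW^\pm-\tau\nabla V$. Using $\jump|\dot\alpha|^2=0$ and then
$\jump Z=-\sigma(0)\jump\dot\alpha$, we find at $\ep=0$ that
\begin{align*}
F'&=\jump\ang{D_tW-\tau\nabla V,\ \eta-\sigma\dot\alpha}
+\ang{\jump\dot\alpha,D_\ep\eta}\\
&=\jump\ang{D_tW,Z}
+\ang{\jump\dot\alpha,\ D_\ep\eta+\tau\sigma\nabla V}.
\end{align*}
Away from $\Rt$ we have $\jump\dot\alpha=0$. At a reflection,
$\jump\dot\alpha$ is normal, $\tau=\tau_W$, $\sigma(0)=\tau_Z$, and
$(D_\ep\eta)_\perp=\second(c_W,c_Z)$. In both cases the last term is
$-b_t(W,Z)$.
\end{proof}

\begin{proposition}\label{prop:second}
Consider a variation with field $Z$ in $\Omega_0$, or in $\Omega_\per$
if $\alpha$ is periodic. Then $d^2J/d\ep^2|_{\ep=0}=J''(Z,Z)$, where
\begin{equation}\label{eq:second}
J''(W,Z):=\int_0^T\big(\ang{D_tW,D_tZ}-\ang{KW,Z}\big)\,dt
+\sum_{t\in\Rt}b_t(W,Z).
\end{equation}
\end{proposition}

\begin{proof}
We differentiate \eqref{eq:first} at $\ep=0$. On each region of the
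variation, $e$ is Lipschitz and vanishes at $\ep=0$, so $e=O(\ep)$
uniformly in $t$. The integral can therefore be differentiated by
\eqref{eq:De} and dominated convergence. For the jumps use
Lemma~\ref{lem:break}, with $W=Z$, $\eta=c_i'$ and $\sigma=T_i'$. The
last term of \eqref{eq:first} has derivative $\ang{D_tZ,Z}|_0^T$,
because $\ang{\dot\alpha,D_\ep\pa_\ep\alpha}|_0^T=0$ under either
boundary condition. The result is
\[
-\int_0^T\ang{D_t^2Z+KZ,Z}\,dt-\sum_{i=1}^m\jump\ang{D_tZ,Z}
+\ang{D_tZ,Z}\Big|_0^T+\sum_{t\in\Rt}b_t(Z,Z).
\]
Integration by parts turns this into $J''(Z,Z)$.
\end{proof}

\subsection{Reflected Jacobi fields and the reflected frame}

\begin{definition}\label{def:jacobi}
An admissible field $W$ is a \emph{reflected Jacobi field} if
$D_t^2W+KW=0$ for all but finitely many $t$, and
\begin{equation}\label{eq:jacobi}
\jump\ang{D_tW,Z}=b_t(W,Z)
\quad\text{for all admissible $Z$ and all $t\in(0,T)$.}
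\end{equation}
For $0<s\le T$, let $\nu(s)$ be the dimension of the space of such
fields with $W(0)=0$ and $W(s)=0$. If $\nu(s)>0$, then $\alpha(s)$ is
\emph{conjugate} to $\alpha(0)$ along $\alpha$, with
\emph{multiplicity} $\nu(s)$.
\end{definition}

This agrees with the definition in \cite[\S4.2]{WYZ}. Off $\Rt$,
condition \eqref{eq:jacobi} says that $D_tW$ is continuous. At a
reflection, take first $Z^\pm=\xi\in TY$, and then
$Z^\pm=\dot\alpha_\perp^\pm$, for which $\tau_Z=-1$ and
$c_Z=-\dot\alpha_\top$. Then \eqref{eq:jacobi} becomes the pair of
conditions stated there:
\begin{gather*}
\ang{\jump D_tW,\xi}=2\ang{\dot\alpha_\perp^-,\second(c_W,\xi)},\\
\tfrac12(D_tW^++D_tW^-)_\perp
=\second(c_W,\dot\alpha_\top)+\tau_W(\nabla V)_\perp .
\end{gather*}

Now choose linear isometries $\Phi(t):\RR^n\to T_{\alpha(t)}M$ that are
parallel between reflections and satisfy $\Phi^+=\rho\Phi^-$. A field
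$Z=\Phi u$ is admissible exactly when $u$ is continuous and piecewise
smooth, and then $D_tZ=\Phi\dot u$. Let $A=-\Phi^{-1}K\Phi$, and let
$B_t$ be the matrix of $b_t$ in the frame $\Phi(t-)$. These matrices are
symmetric, and $B_t=0$ for $t\notin\Rt$. In this frame $J''$ is the form
\begin{equation}\label{eq:Q}
Q(u,w)=\int_0^T\big(\ang{\dot u,\dot w}+\ang{Au,w}\big)\,dt
+\sum_{t\in\Rt}\ang{B_tu(t),w(t)},
\end{equation}
and reflected Jacobi fields are the continuous, piecewise smooth
solutions of
\begin{equation}\label{eq:ode}
\ddot u=Au,\qquad \jump\dot u(t)=B_tu(t).
\end{equation}
The values of $u$ and of a one-sided derivative of $u$ at any one time
can be prescribed freely, and they determine the solution. If $u$ solves
\eqref{eq:ode} on $(t_0,t_1)$, then integrating
$\frac d{dt}\ang{\dot u,w}$ gives Green's formula
\begin{equation}\label{eq:green}
\int_{t_0}^{t_1}\big(\ang{\dot u,\dot w}+\ang{Au,w}\big)\,dt
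+\sum_{t_0<t<t_1}\ang{B_tu,w}=\ang{\dot u,w}\Big|_{t_0+}^{t_1-}.
\end{equation}

\subsection{Variations through physical paths}
This subsection is needed only for Theorems~\ref{thm:addition}
and~\ref{thm:periodic}.

\begin{lemma}\label{lem:physical}
The field $W$ of a variation through physical paths is a reflected
Jacobi field.
\end{lemma}

\begin{proof}
Here $e\equiv0$, so $D_t^2W+KW=0$ by \eqref{eq:De}. Given a break time
and an admissible $Z$, choose $\sigma$ and $\eta$ as in
Lemma~\ref{lem:break}; at a reflection this is possible by
\eqref{eq:tau}. Since every path in the variation is physical,
$F\equiv0$, and $F'(0)=0$ is \eqref{eq:jacobi}. At all other times $W$
is smooth and $b_t=0$.
\end{proof}

\begin{proposition}\label{prop:nearby}
Suppose that $\alpha(T)\notin Y$ and $\nu(T)=0$. Let $y$ be near
$\alpha(T)$ and $x$ near $\alpha(0)$, with $x=\alpha(0)$ if
$\alpha(0)\in Y$. There is a unique physical path
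$\alpha_{x,y}:[0,T]\to M$ from $x$ to $y$ with initial velocity near
$\dot\alpha(0)$ and with the same sequence of reflections and
transmissions as $\alpha$. The times at which it meets $Y$ are smooth in
$(x,y)$, and between these times the path is smooth in $(t,x,y)$.
\end{proposition}

\begin{proof}
Start from data $(x,v)$ near $(\alpha(0),\dot\alpha(0))$ and solve
$e=0$. Near the next point where $\alpha$ meets $Y$, use smooth
extensions of $g$ and $V$ from the side of approach. By transversality
and the implicit function theorem, the time, place and velocity of
arrival at $Y$ are smooth in $(x,v)$. Reflect the velocity if $\alpha$
reflects there, keep it otherwise, and continue. After finitely many
steps we have a family of physical paths that depends smoothly on
$(x,v)$ in the stated sense.

By Lemma~\ref{lem:physical}, the $v$-derivative of the endpoint at time
$T$ is the map $D_tW(0)\mapsto W(T)$ on reflected Jacobi fields with
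$W(0)=0$. It is invertible since $\nu(T)=0$. So the implicit function
theorem determines $v$ as a smooth function of $(x,y)$.
\end{proof}

In this situation we define the smooth function
$S(x,y)=J[\alpha_{x,y}]$. All our definitions are invariant under time
reversal, so the roles of the two endpoints can be exchanged.

\section{The index theorem}\label{sec:index}

The \emph{index} of a symmetric bilinear form is the supremum of the
dimensions of the subspaces on which it is negative definite.

\subsection{Fixed endpoints}
Let $E$ be the space of continuous, piecewise smooth maps
$u:[0,T]\to\RR^n$ with $u(0)=u(T)=0$. The reflected frame identifies
$J''$ on $T_\alpha\Omega_0$ with $Q$ on $E$. Let $X(t)$ be the matrix
solution of \eqref{eq:ode} with $X(0)=0$ and $\dot X(0)=I$, so that
$\nu(s)=\dim\ker X(s)$. Since $A$ and $B_t$ are symmetric, the Wronskian
$X^{\mathsf T}\dot X-\dot X^{\mathsf T}X$ has zero derivative and no
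jumps. It vanishes at $t=0$, so
\begin{equation}\label{eq:wronskian}
\ang{\dot X\xi,X\eta}=\ang{X\xi,\dot X\eta}
\qquad(\xi,\eta\in\RR^n)
\end{equation}
at all times, with either one-sided derivative. If $X(s)\xi=0$, then
$\dot X\xi$ has no jump at $s$, and we write $\dot X(s)\xi$ for its
value.

\begin{lemma}\label{lem:pole}
Let $s\in[0,T]$. Then $\dot X(s)$ maps $\ker X(s)$ isomorphically onto
$(\ran X(s))^\perp$. For $t\ne s$ near $s$, the matrix $X(t)$ is
invertible and $X(t)^{-1}=O(|t-s|^{-1})$. In particular, there are only
finitely many conjugate times.
\end{lemma}

\begin{proof}
For $0\ne\xi\in\ker X(s)$, the vector $\dot X(s)\xi$ is orthogonal to
$\ran X(s)$ by \eqref{eq:wronskian}, and is nonzero by uniqueness for
\eqref{eq:ode}. The first assertion follows by counting dimensions. Let
$P$ be the orthogonal projection onto $\ker X(s)$. As $t\to s$,
\[
X(t)\Big(I-P+\frac{P}{t-s}\Big)\longrightarrow X(s)(I-P)+\dot X(s)P .
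\]
The limit is invertible by the first assertion, and this gives the
second. The third follows from the compactness of $[0,T]$.
\end{proof}

\begin{lemma}\label{lem:square}
If $u\in E$ and $u(t)\in\ran X(t)$ for all $t$, then $Q(u,u)\ge0$.
\end{lemma}

\begin{proof}
Choose a finite set $\Sigma\supset\Rt\cup\{0,T\}$ off which $A$, $X$ and
$u$ are smooth and $X$ is invertible. Off $\Sigma$, put $v=X^{-1}u$ and
$\varphi=\ang{\dot Xv,u}$. By \eqref{eq:wronskian} we have
$\ang{\dot X\dot v,u}=\ang{X\dot v,\dot Xv}$. Since
$\dot Xv=\dot u-X\dot v$, it follows that
\begin{equation}\label{eq:square}
\dot\varphi=\ang{Au,u}+\ang{\dot Xv,\ \dot u+X\dot v}
=\ang{Au,u}+|\dot u|^2-|X\dot v|^2 .
\end{equation}

For $s\in\Sigma$, write $u(s)=X(s)\xi$. Then $r=u-X\xi$ is $O(|t-s|)$,
so $v=\xi+X^{-1}r$ is bounded near $s$ by Lemma~\ref{lem:pole}. Using
\eqref{eq:wronskian} again,
\[
\varphi=\ang{\dot Xv,X\xi}+\ang{\dot Xv,r}
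=\ang{u,\dot X\xi}+O(|t-s|).
\]
Thus $\varphi(0+)=\varphi(T-)=0$, and
$\jump\varphi(s)=\ang{B_su(s),u(s)}$ at the interior points of $\Sigma$.
Integrating \eqref{eq:square} now gives
\[
Q(u,u)=\int_0^T|X\dot v|^2\,dt\ge0. \qedhere
\]
\end{proof}

\begin{theorem}[Fixed endpoints]\label{thm:fixed}
The index of $J''$ on $T_\alpha\Omega_0$ is the number of points
conjugate to $\alpha(0)$ along $\alpha|_{(0,T)}$, counted with
multiplicity:
\[
\ind(J''|_{T_\alpha\Omega_0})=\sum_{0<s<T}\nu(s)<\infty .
\]
\end{theorem}

\begin{proof}
Choose a basis of $\ker X(s)$ for each conjugate time $s\in(0,T)$. List
the resulting pairs of times and vectors as $(s_j,\xi_j)$, $1\le j\le k$,
so that $k=\sum_{0<s<T}\nu(s)$. Let $u_j\in E$ equal $X\xi_j$ on
$[0,s_j]$ and $0$ afterwards. As $u_j(s_j)=0$, formula \eqref{eq:green}
gives
\[
Q(u_j,w)=\ang{\dot X(s_j)\xi_j,\ w(s_j)}\qquad(w\in E).
\]
By Lemma~\ref{lem:pole}, these $k$ functionals of $w$ are linearly
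independent, and their common kernel is
\[
G=\{w\in E:\ w(t)\in\ran X(t)\text{ for all }t\}.
\]
So $G$ has codimension $k$. Since $Q\ge0$ on $G$ by
Lemma~\ref{lem:square}, the index is at most $k$.

Each $u_j$ lies in $G$, so $Q(u_i,u_j)=0$ for all $i,j$. Choose
$w_j\in E$ with $Q(u_i,w_j)=\delta_{ij}$. For $a\in\RR^k$ and
$z=\sum_ja_j(w_j-\lambda u_j)$,
\[
Q(z,z)=\sum_{i,j}a_ia_jQ(w_i,w_j)-2\lambda|a|^2 .
\]
For large $\lambda$ this is negative for all $a\ne0$, so the index is at
least $k$.
\end{proof}

\subsection{Concatenation of paths}
The remaining two theorems come from one splitting. We first record that
\begin{equation}\label{eq:add}
\ind(Q|_{E_1\oplus E_2})=\ind(Q|_{E_1})+\ind(Q|_{E_2})
\end{equation}
for any $Q$-orthogonal direct sum whose summands have finite index.
Indeed, $E_i$ is the direct sum of a negative definite subspace $N_i$ of
maximal dimension and its $Q$-orthogonal complement $P_i$ in $E_i$. By
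maximality $Q\ge0$ on $P_i$. So $Q$ is negative definite on
$N_1\oplus N_2$ and nonnegative on the complement $P_1\oplus P_2$.

\begin{lemma}\label{lem:split}
Let $\Omega=\Omega_0$ and $0<s<T$, or let $\alpha$ be periodic,
$\Omega=\Omega_\per$ and $s=0$. Suppose that $q=\alpha(s)\notin Y$. For
$y$ near $q$, let $\beta_y\in\Omega$ be physical on $[0,s]$ and on
$[s,T]$, with $\beta_y(s)=y$ and $\beta_q=\alpha$. Suppose that both
pieces depend smoothly on $y$ as in Proposition~\ref{prop:nearby}. Then
$q$ is a critical point of $f(y)=J[\beta_y]$, and
\[
\ind(J''|_{T_\alpha\Omega})
=\ind\big(J''|_{\{Z\in T_\alpha\Omega\,:\,Z(s)=0\}}\big)
+\ind(\Hess_qf).
\]
\end{lemma}

\begin{proof}
A curve $y(\ep)$ through $q$ with velocity $w$ gives a variation
$\beta_{y(\ep)}$ in $\Omega$. Its field $W_w$ is linear in $w$, and
$W_w(s)=w$. Hence
\[
T_\alpha\Omega=\{Z:Z(s)=0\}\oplus\{W_w:w\in T_qM\}.
\]
Fields in the first summand vanish at $0$, $s$ and $T$, so this summand
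has finite index by Theorem~\ref{thm:fixed}. By
Lemma~\ref{lem:physical}, $W_w$ is a reflected Jacobi field on each side
of $s$, so the sum is orthogonal by \eqref{eq:green}. Finally, $df(q)=0$
by Lemma~\ref{lem:first}, and $\Hess_qf(w,w)=J''(W_w,W_w)$ by
Proposition~\ref{prop:second}. Now apply \eqref{eq:add}.
\end{proof}

\begin{theorem}[Addition formula]\label{thm:addition}
Let $0<s<T$, let $p_0=\alpha(0)$, $p_1=\alpha(s)$ and $p_2=\alpha(T)$,
and suppose that $p_1\notin Y$. Assume that neither
$\alpha_0=\alpha|_{[0,s]}$ nor $\alpha_1=\alpha|_{[s,T]}$ has conjugate
endpoints, and let $S_0$ and $S_1$ be their action functions. Then
\begin{align*}
\ind(J''|_{T_\alpha\Omega_0})
&=\ind(J''|_{T_{\alpha_0}\Omega_0})+\ind(J''|_{T_{\alpha_1}\Omega_0})\\
&\quad+\ind\big(\Hess|_{y=p_1}[S_0(p_0,y)+S_1(y,p_2)]\big).
\end{align*}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:nearby}, applied to $\alpha_0$ and to the reverse
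of $\alpha_1$, gives physical paths from $p_0$ to $y$ and from $y$ to
$p_2$. Apply Lemma~\ref{lem:split} to their concatenation $\beta_y$. The
fields vanishing at $s$ form the orthogonal sum
$T_{\alpha_0}\Omega_0\oplus T_{\alpha_1}\Omega_0$, so \eqref{eq:add}
completes the proof.
\end{proof}

\subsection{Periodic paths}
As in \cite{WYZ}, we place the origin of time on a periodic path so that
$\alpha(0)\notin Y$.

\begin{theorem}[Periodic paths]\label{thm:periodic}
Let $\alpha$ be a periodic physical path, and suppose that
$p=\alpha(0)=\alpha(T)$ is not conjugate to itself along $\alpha$. Then
\[
\ind(J''|_{T_\alpha\Omega_\per})
=\ind\big(\Hess|_{x=p}[S(x,x)]\big)+\sum_{0<s<T}\nu(s).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:split} with $s=0$ and $\beta_x=\alpha_{x,x}$. The
periodic fields vanishing at $0$ form $T_\alpha\Omega_0$, on which the
index is given by Theorem~\ref{thm:fixed}.
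\end{proof}

\end{document}
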